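\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{fact}{{\sc Fact}}
\newenvironment{proof}{\noindent{\sl Proof\/}:\enspace}{\hfill$\blacksquare$\vspace{10pt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}\ }

\title{\bf Almost efficient combinatorial auctions:\\ the cost of small income effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the efficiency of the VCG mechanism survives approximately when preferences are approximately quasilinear. There are $n$ agents and $m$ objects, and a change of one unit in an agent's wealth moves her willingness to pay by at most $\varepsilon$. We show that if $m\ge Cn^2\log(n/\varepsilon)$, no dominant strategy incentive compatible (DSIC) mechanism, and no lottery over such mechanisms, guarantees more than a fraction $(1+\varepsilon)/n$ of the optimal welfare. Thus income effects that are exponentially small in $m/n^2$ make the sale of all objects as a single lot essentially worst-case optimal. For individually rational mechanisms without subsidies, this holds even if all goods are normal and preferences are almost dichotomous. If income effects of both signs are allowed, it holds with no restriction on payments. However, a different use of randomization restores efficiency. For arbitrary valuations, we construct an individually rational mechanism without subsidies in which truth-telling is dominant for every attitude to risk, and which obtains a fraction $1-O(\log(nm)/\log(1/\varepsilon))$ of the optimum.
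\end{abstract}

\section{Introduction}

When preferences are quasilinear, the Vickrey--Clarke--Groves (VCG) mechanism \citep{V61,C71,G73} allocates any set of objects efficiently and makes truthful bidding a dominant strategy. Few would claim that bidders are exactly quasilinear. The usual defence of the assumption is that income effects are small, so that conclusions drawn from it should be approximately right.

A literature on non-quasilinear preferences has examined when a mechanism can be dominant strategy incentive compatible (DSIC), Pareto efficient, individually rational (IR) and free of subsidies. Such mechanisms exist for one object \citep{SS08}, for unit demand \citep{DG85}, and for dichotomous preferences with positive income effect \citep{MM20}. They fail to exist in many richer domains \citep{KS16,B20,MM20}. These impossibility theorems concern exact efficiency. They are consistent with a loss that is as small as the income effects themselves, and so they leave the usual defence standing. We address the question that remains:
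\begin{quote}
{\sl If preferences in a combinatorial auction are almost quasilinear, is there a DSIC mechanism that is almost efficient?}
\end{quote}

\subsection{Small income effects}

We say that income effects are at most $\varepsilon$ if one unit of wealth changes the willingness to pay for any bundle by at most $\varepsilon$. On this domain there is no real ambiguity about how to measure inefficiency. The shortfall in total willingness to pay agrees, up to a fraction $4\varepsilon$ of the optimum, with the money that could be raised by a reallocation that hurts nobody. A mechanism that loses most of the welfare is therefore far from the Pareto frontier.

This domain also gives the designer every apparent advantage. Money is nearly transferable utility, small price differences can steer an agent from one bundle to another, and VCG itself is nearly incentive compatible. We place no limit on computation or communication.

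\subsection{Summary and intuition of results}

Our first answer is negative. If $m\ge Cn^2\log(n/\varepsilon)$, then for every DSIC mechanism there is a profile at which all $n$ agents could be satisfied, but essentially only one is (Theorems \ref{t:imp} and \ref{t:free}). The same holds for lotteries over DSIC mechanisms. The guarantee $1/n$ is attained by a Vickrey auction for the grand bundle, so the bound is tight. In terms of $m$, the best guarantee is $1/\sqrt m$ up to a factor of order $\sqrt{\log(m/\varepsilon)}$ (Corollary \ref{c:tight}).

The intuition is as follows. A DSIC mechanism offers each agent a menu that depends only on the others' reports, and the choices from these menus must never collide. VCG achieves this by an exact alignment: when one agent switches between two allocations, so does the other. With income effects, an agent's switching point depends on the level of her prices, and not only on their differences. We show that alignment then requires price levels that do not respond to the rival's preferences. But such prices cannot coordinate two agents who disagree. The only way left to avoid collisions is to serve at most one of them.

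Our second answer is positive. Collisions can be made rare by perturbing VCG prices. A lottery over deterministic mechanisms cannot tolerate even rare collisions. A general randomized mechanism can, because it only has to give each agent the right marginal distribution of outcomes. This yields an almost efficient mechanism in which truth-telling stochastically dominates every lie (Theorem \ref{t:pos}). It uses no prior and no information about risk attitudes.

For fixed $n$ and large $m$, the two answers apply to the same domains, over a range of $\varepsilon$ running from exponentially small to polynomially small in $m$. On these domains, the best guarantee is about $1/n$ if the designer's coins can be tossed and shown before bidding, and about $1$ if they need not be.

\section{Preliminaries}

A set $M$ of $m$ objects is allocated among the agents in $N=\{1,\dots,n\}$, where $n\ge2$. An outcome for an agent is a pair $(A,t)$ of a bundle $A\subseteq M$ and a payment $t\in\mathbb R$. An allocation is a list of $n$ disjoint bundles. We follow the model of \citet{MM20}. Logarithms are natural.

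\subsection{Classical preferences}

A preference $R_i$ over outcomes, with strict part $P_i$ and indifference part $I_i$, is {\bf classical} if it is complete, transitive and continuous, strictly decreasing in the payment, weakly increasing in the bundle, and such that any change of bundle can be compensated by money. The {\bf willingness to pay} $WP(A,t;R_i)\ge0$ is defined by
$$(A,\,t+WP(A,t;R_i))~I_i~(\emptyset,t).$$
We call $v_i(A)=WP(A,0;R_i)$ the {\bf value} of $A$. The {\bf welfare} of an allocation is $\sum_iv_i(A_i)$, and $W^*$ is its maximum over allocations.

The {\bf deadweight loss} of an outcome profile is the largest increase in total payments that can be achieved by another feasible outcome profile without making any agent worse off. It is zero exactly when the outcome profile is Pareto efficient.

\subsection{Domains and mechanisms}

A domain $\mathcal T$ is a set of classical preferences. A deterministic mechanism assigns an allocation and payments to each profile in $\mathcal T^n$. It is {\bf DSIC} if no agent ever strictly prefers the outcome of a misreport. It is {\bf IR} if each agent always finds her outcome at least as good as $(\emptyset,0)$. It satisfies {\bf no subsidy} if payments are non-negative.

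A randomized mechanism assigns to each profile a lottery over feasible outcome profiles. IR and no subsidy are then required with probability one.

\begin{defn}
A randomized mechanism is {\bf universally DSIC} if it is a lottery, independent of the reports, over deterministic DSIC mechanisms. It is {\bf ordinally DSIC} if, whatever the others report, each agent's lottery under truth-telling first-order stochastically dominates her lottery under any misreport.
\end{defn}

Universal DSIC includes deterministic DSIC and implies ordinal DSIC. Ordinal DSIC, the notion of \citet{Gib77}, makes truth-telling dominant for every expected utility maximizer with the given preference over sure outcomes. A mechanism {\bf guarantees} a fraction $\phi$ if its expected welfare is at least $\phi W^*$ at every profile.

\subsection{A motivating example}\label{s:ex}

Let $M=\{a,b\}$, let there be two agents, and let $\theta>0$ be tiny. Agent 1 is quasilinear. Under report $R_1$ she values each object at $1$. Under $\tilde R_1$ she values $a$ at $1$ and $b$ at $1+\theta$. Agent 2 has, for $t\in[-1,0]$,
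$$WP(\{b\},t;R_2)=1,\qquad WP(\{a\},t;R_2)=1+\theta(-t-0.8).$$
Suppose a DSIC mechanism lets each agent buy at most one object, and that agent 1's prices against $R_2$ are below $1$. Suppose also that agent 2 faces the price $0.1$ for either object against $R_1$, and the price $0.3$ for either object against $\tilde R_1$.

Against $R_1$, agent 2 takes $a$. So agent 1 takes $b$, and $b$ is no dearer than $a$ in her menu. Her menu is the same when she reports $\tilde R_1$, so she takes $b$ then too. But against $\tilde R_1$ agent 2 also takes $b$, which is infeasible.

Thus an arbitrarily small income effect forbids a certain pattern of prices. With two objects the pattern can be avoided, as the unit-demand mechanism of \citet{DG85} shows. We will see that with many ways to divide the objects, it can be avoided only by rarely serving both agents.

\subsection{Almost quasilinear preferences}

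Throughout, $0<\varepsilon\le1/2$.

\begin{defn}
The domain $\mathcal Q_\varepsilon$ consists of the classical preferences such that
$$|WP(A,t;R_i)-WP(A,t';R_i)|\le\varepsilon|t-t'|\qquad\text{for all }A,t,t'.$$
A preference in $\mathcal Q_\varepsilon$ belongs to $\mathcal D_\varepsilon$ if there are $w>0$ and a family of {\bf acceptable} bundles such that, for all $t$, $WP(A,t;R_i)$ lies in $[w,(1+\varepsilon)w]$ if $A$ is acceptable and is zero otherwise. It belongs to $\mathcal D_\varepsilon^+$ if, in addition, it has {\bf positive income effect}: for all $A\subseteq B$, the difference $WP(B,t;R_i)-WP(A,t;R_i)$ is non-increasing in $t$.
\end{defn}

So $\mathcal D^+_\varepsilon\subset\mathcal D_\varepsilon\subset\mathcal Q_\varepsilon$. The domain $\mathcal Q_\varepsilon$ allows arbitrary monotone values. The domain $\mathcal D_\varepsilon^+$ is a thin neighbourhood of the quasilinear dichotomous preferences, in which every addition to a bundle is a normal good.

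Given an outcome $(A,t)$, define $z$ by $(A,t)~I_i~(\emptyset,-z)$, and call $s=v_i(A)-t$ the {\bf surplus}. Since $z=WP(A,-z;R_i)-t$, a preference in $\mathcal Q_\varepsilon$ has $|z-s|\le\varepsilon|z|$. This gives the first part of the following fact.

\begin{fact}\label{f:1}
Let preferences lie in $\mathcal Q_\varepsilon$.
\begin{enumerate}
\item The numbers $z$ and $s$ have the same sign, and $s/(1+\varepsilon)\le z\le s/(1-\varepsilon)$ if $s\ge0$.
\item If an outcome profile satisfies IR and no subsidy and has welfare $W$, its deadweight loss is within $4\varepsilon W^*$ of $W^*-W$.
\end{enumerate}
\end{fact}

For the second part, moving agent $i$ from $A_i$ to $B_i$ and keeping her indifferent raises her payment by $WP(B_i,-z_i;R_i)-WP(A_i,-z_i;R_i)$. This is within $2\varepsilon z_i$ of $v_i(B_i)-v_i(A_i)$, and $\sum_iz_i\le2W^*$.

\section{The results}

All proofs are in the appendix.

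\subsection{An impossibility result}

\begin{theorem}[Impossibility]\label{t:imp}
There is an absolute constant $C\ge1$ with the following property. Suppose $m\ge Cn^2\log(n/\varepsilon)$ and $\mathcal T\supseteq\mathcal D_\varepsilon^+$. For every universally DSIC mechanism on $\mathcal T^n$ that satisfies IR and no subsidy, there is a profile in $(\mathcal D_\varepsilon^+)^n$ at which $W^*\ge n$, the expected welfare is at most $1+\varepsilon$, and the expected deadweight loss is at least $n-1-\varepsilon$.
\end{theorem}

\citet{MM20} show that full efficiency is attainable on the dichotomous domain with positive income effect. Theorem \ref{t:imp} says that an exponentially thin enlargement of the quasilinear part of that domain reduces the guarantee from $1$ to about $1/n$.

Neither subsidies nor forced participation help once income effects of both signs are present.

\begin{theorem}[Unrestricted payments]\label{t:free}
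Suppose $m\ge Cn^2\log(n/\varepsilon)$ and $\mathcal T\supseteq\mathcal D_\varepsilon$. For every universally DSIC mechanism on $\mathcal T^n$, there is a profile in $(\mathcal D_\varepsilon)^n$ with the three properties in Theorem \ref{t:imp}.
\end{theorem}

The proof gives each pair of agents its own set of $O(\log(n/\varepsilon))$ objects. An agent is satisfied only if she obtains a suitable half of each set that she shares. Each agent lists many suitable halves, and typically the lists of a pair are compatible in exactly one way. No other agent knows which. To serve both agents, the mechanism must therefore offer each of them many halves. These menus must also be feasible at the unusual profiles where the lists are compatible in two ways, and there we find the conflict of Section \ref{s:ex}.

Exact incentive compatibility matters here. By Fact \ref{f:1}, if VCG is run on the values $v_i$, a lie can raise an agent's $z$ by a factor of at most $(1+\varepsilon)/(1-\varepsilon)$. Removing this last small gain costs almost all of the welfare, unless randomization is used as in the next subsection.

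\subsection{Lotteries and possibility}

\begin{theorem}[Possibility]\label{t:pos}
There is an absolute constant $C'$ such that, for all $n$, $m$ and $\varepsilon$, some ordinally DSIC mechanism on $\mathcal Q_\varepsilon^n$ satisfies IR and no subsidy and guarantees the fraction
$$1-C'\,\frac{\log(nm)}{\log(1/\varepsilon)}.$$
\end{theorem}

The mechanism adds a small reserve price and small random scores to VCG, at a scale computed from the other agents' reports. Each agent chooses from her resulting menu according to her true preference. With probability at least $1-2\sqrt\varepsilon$ the choices are compatible. Every agent then receives her choice with the same fixed probability, slightly below one. The probability held back is used to serve the agents one at a time in the cases where they collide.

By Fact \ref{f:1}, the expected deadweight loss is also small. Moreover, for any $\delta\in(0,1)$, if
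$$n\,e^{-m/(Cn^2)}\ \le\ \varepsilon\ \le\ (nm)^{-C'/\delta},$$
then on $\mathcal Q_\varepsilon$ an ordinally DSIC mechanism guarantees $1-\delta$, while no universally DSIC mechanism guarantees more than $(1+\varepsilon)/n$.

\subsection{Tightness of results}

The upper limits in Theorems \ref{t:imp} and \ref{t:free} are nearly attained, even with income effects of any size. The second mechanism below is a variant of that of \citet{DNS12}. We only check that its analysis does not need quasilinearity.

\begin{prop}\label{p:up}
On the domain of all classical preferences, a deterministic DSIC mechanism guarantees $1/n$, and a universally DSIC mechanism guarantees $1/(64\sqrt m)$. Both satisfy IR and no subsidy.
\end{prop}

\begin{cor}\label{c:tight}
Let $\mathcal T\supseteq\mathcal D_\varepsilon^+$, and let $\phi$ be the supremum of the guarantees of universally DSIC mechanisms on $\mathcal T^n$ that satisfy IR and no subsidy. For an absolute constant $C''$ and all $n,m$,
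$$\max\Big\{\frac1n,\frac1{64\sqrt m}\Big\}\ \le\ \phi\ \le\ C''\max\Big\{\frac1n,\sqrt{\frac{\log(m/\varepsilon)}{m}}\Big\}.$$
\end{cor}

\noindent{\sc Remark 1.} We do not know whether the dependence of $m$ on $\varepsilon$ can be removed from Theorem \ref{t:imp}. Nor do we know whether ordinally DSIC mechanisms can be almost efficient when $\varepsilon$ is a small constant and $m$ grows. The preferences in our impossibility proof have complementarities, so the theorems say nothing about domains of substitutes. The mechanism of Theorem \ref{t:pos} is not claimed to be computationally efficient.

\section{Related Literature}

Without quasilinearity, efficient DSIC mechanisms are known for one object \citep{SS08} and for unit demand \citep{DG85,MS15}. Impossibility theorems for agents who demand several objects are due to \citet{KS16}, \citet{B20} and \citet{MM20}; see also \citet{K22} on the domains that permit efficiency, and \citet{KMS26} for a recent account. \citet{SS25} respond by restricting the admissible allocations and asking for efficiency within the restriction. Theorem \ref{t:imp} applies to every such mechanism on a domain containing $\mathcal D_\varepsilon^+$. \citet{MMP18} prove dictatorship theorems for public decisions with non-quasilinear utilities. \citet{B17} shows the value of randomization in a single-object auction with income effects.

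The quantitative results that we know concern preferences far from quasilinear. With hard budgets, \citet{DLN12} prove an impossibility theorem, and \citet{DP14} bound the approximability of a budget-adjusted welfare in multi-unit auctions by constants. Closest in form to Theorem \ref{t:imp} is the bound $1/n$ of \citet{FB17} on the revenue of deterministic mechanisms for value maximizers, who do not care about payments within their budgets. Prices cannot steer such agents between affordable bundles. The main difficulty in our setting is that they can. With quasilinear preferences, bounds near $\sqrt m$ arise from limits on communication \citep{N02}; see \citet{Q26} for recent work on dominant strategies under such limits.

Our proofs use several existing ideas. The test in Section \ref{s:ex} is a weak monotonicity argument in the sense of \citet{BCLMNS06}. Giving each pair of agents its own objects recalls the multigraph instances of \citet{CKK23}. The mechanism of Theorem \ref{t:pos} combines randomly perturbed welfare maximization \citep{HK12}, rounding to a common random grid \citep{GH03}, and the scaling down of marginal lotteries to make them jointly feasible \citep{LS11}.

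\appendix
\section{Proofs}

\subsection{Proof of Theorems \ref{t:imp} and \ref{t:free}}

We prove the theorems together. {\em Case I} refers to Theorem \ref{t:imp} and {\em Case II} to Theorem \ref{t:free}. Let $Q\ge\max\{n,100\}$ be an integer, to be fixed later, and let $\rho=1/Q$. Put
\begin{gather*}
\alpha=\rho^2,\quad \mu=\rho^3,\quad g=\rho^6/4,\quad \theta=\rho^7,\quad \tau=\rho^{14},\\
L=Q^{25},\quad r=Q^{130},\quad H=Q^{132},\quad K=Q^{424}.
\end{gather*}
The exponents affect only the constant $C$. Constants in $O(\cdot)$ are absolute.

\step{Bonuses.} A bonus is a function of an agent's utility level $u$. Let $\bar u=\min\{\max\{u,0\},2\}$. Let $\Lambda$ be the $8$-periodic function equal to $u$ on $[-2,2]$ and to $4-u$ on $[2,6]$. With $z$ ranging over multiples of $g/2$, put
$$\Psi=\{u\mapsto z-\bar u:0\le z\le2\}\ \text{ in Case I},\qquad \Psi=\{u\mapsto\Lambda(u-z):0\le z<8\}\ \text{ in Case II}.$$
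These functions are $1$-Lipschitz and bounded by $2$ in absolute value, and $|\Psi|\le Q^7$.

The {\em flat} bonuses are the constants in
$$X=\{k\alpha/L:1\le k\le L\}\qquad\text{and}\qquad Y=\{k\rho^6:1\le k\le Q^4\}.$$
Let $Y^\circ=Y\setminus\{\alpha\}$. The {\em tilted} bonuses are the functions $y+\theta\psi$ with $y\in Y^\circ$ and $\psi\in\Psi$. Every bonus takes its values in $(0,\alpha]$.

\begin{lemma}\label{l:sep}
Let $o,\tilde o\in\mathbb R$, with $o=\tilde o=0$ in Case I. There is a number $\Delta$ with the following property. If $Z\in(o,o+2]$, $\tilde Z\in(\tilde o,\tilde o+2]$ and $|Z-\tilde Z-\Delta|>g$, then for some $\psi\in\Psi$ the numbers $\psi(Z)$ and $\psi(\tilde Z)$ have opposite signs and absolute values at least $g/4$.
\end{lemma}
\begin{proof}
In Case I, take $\Delta=0$ and $z$ within $g/4$ of $(Z+\tilde Z)/2$. In Case II, let $\Delta$ be a multiple of $8$ nearest to $o-\tilde o$. Then $D=Z-\tilde Z-\Delta$ satisfies $g<|D|<6$, so $|\Lambda(D/2)|\ge g/2$. Take $z$ within $g/4$ of $Z-D/2$ modulo $8$. Then $\psi(Z)$ and $\psi(\tilde Z)$ are within $g/4$ of $\Lambda(D/2)$ and $-\Lambda(D/2)$ respectively.
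\end{proof}

\step{Objects.} To each pair $i<j$ assign its own set $M_{ij}=M_{ji}$ of $2d$ objects, arranged in $d=\lceil\log_2(HK)\rceil$ couples. Any other objects are worthless. To each {\em row} $s\in\{1,\dots,H\}$ and {\em column} $k\in\{1,\dots,K\}$ assign a different subset of $M_{ij}$ containing one object of each couple. This subset is agent $i$'s {\em half} for $(s,k)$, and its complement in $M_{ij}$ is agent $j$'s half for $(s,k)$. A half of $i$ and a half of $j$ are disjoint if and only if they belong to the same $(s,k)$.

\step{Preferences.} A {\em card} of an agent for $M_{ij}$ lists, in every row, one column and one bonus. Thus it lists $H$ of her halves, each with a bonus. The agent with the smaller index has bonuses in $X$. The other has bonuses that are in $Y$ or tilted. A {\em type} of agent $i$ consists of a card for each $M_{ij}$, $j\ne i$, and a base value $w_i\in\{1+2\alpha k:0\le k<Q\}$.

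A bundle $A$ is acceptable to her if it contains a listed half in every $M_{ij}$. In that case let $\lambda_j(A,\cdot)$ be the listed bonus if $A\cap M_{ij}$ equals a listed half, and the constant $\alpha$ otherwise. Put $c=n\theta$ in Case I and $c=0$ in Case II, and define
$$h(A,u)=\begin{cases}w_i-u+\sum_{j\ne i}\lambda_j(A,u)&\text{if $A$ is acceptable},\\ -u-c\bar u&\text{otherwise}.\end{cases}$$
This is a continuous decreasing bijection in $u$, and it is weakly increasing in $A$. The utility of $(A,t)$ is the solution $u$ of $h(A,u)=t$. This defines a classical preference.

The willingness to pay for an unacceptable bundle is zero. For an acceptable bundle it is
$$WP(A,t)=w_i+\sum_{j\ne i}\lambda_j(A,u)+c\bar u\ \in[1,1+4\rho],\qquad\text{where }t=-u-c\bar u.$$
It is Lipschitz in $t$ with constant $2n\theta\le\rho$. So the preference lies in $\mathcal D_\varepsilon$ if $4\rho\le\varepsilon$. In Case I the displayed expression is non-decreasing in $u$. If $A\subseteq B$ are both acceptable, $WP(B,t)-WP(A,t)$ is a sum of terms $\alpha-\lambda_j(A,u)$, which are also non-decreasing in $u$. Since $u$ decreases in $t$, the preference then lies in $\mathcal D_\varepsilon^+$.

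\step{The distribution.} Base values are uniform. A bonus in $X$ is uniform and is its own {\em grade}. On the other cards, a grade is drawn uniformly from $Y$. If the grade is $\alpha$, then with probability $\rho^{19}$ the bonus is a uniformly chosen tilted bonus. In all other cases the bonus equals the grade. So no bonus exceeds its grade, and every tilted bonus has the same probability $q\ge\rho^{34}$.

For each pair, choose a uniform {\em planted row} $s^*$ and give both cards the same uniform column in that row. All other columns are uniform. All these draws are independent. Taken alone, each card has independent and identically distributed rows; we call this law a {\em random card}.

The planted halves give everyone an acceptable bundle, so $W^*\ge n$. Say that an agent is {\em served} if the mechanism gives her an acceptable bundle.

\begin{lemma}\label{l:pair}
Fix a deterministic DSIC mechanism on these types, which in Case I satisfies IR and no subsidy. Any two given agents are both served with probability $O(\sqrt\rho)$.
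\end{lemma}

The theorems follow from this lemma. If $k$ agents are served, welfare is at most $(1+4\rho)k$. Moving to the planted halves shows that the deadweight loss is at least $n-(1+4\rho)k$. Since $k\le1+\binom k2$, we have $\E k\le1+O(n^2\sqrt\rho)$. Taking $Q=\lceil C_0n^4/\varepsilon^2\rceil$ for a large constant $C_0$ gives $(1+4\rho)\E k\le1+\varepsilon$. The distribution has finite support and does not depend on the mechanism. So the bound also holds for a lottery over mechanisms, and hence at some profile. The construction uses $n(n-1)d=O(n^2\log(n/\varepsilon))$ objects.

\subsection{Proof of Lemma \ref{l:pair}}

Call the agent with the smaller index 1 and the other 2. Let $\xi$ and $\zeta$ be their cards for $M_{12}$, with bonuses $x_s$ and $\sigma_s$ in row $s$. Let $\omega$ denote the remaining data: all base values, and all other cards with their grades. It is independent of $(\xi,\zeta)$.

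We use the following bound twice. Suppose $k$ items are placed independently, and each enters any given one of $b$ possibly overlapping bins with probability at most $\pi$. Then
\begin{equation}\label{e:bins}
\E[\text{number of items in the fullest bin}]\le\pi k+\sqrt{b\pi k}.
\end{equation}
Indeed, the largest deviation of a count from its mean is at most the square root of the sum of the squared deviations, and each variance is at most $\pi k$.

\step{Menus.} An agent's {\em menu} is the finite set of outcomes that she can obtain by reporting one of her types. It does not depend on her own type, and by DSIC she receives a best outcome in it. Her {\em outside level} $o_i$ is $0$ in Case I, and minus the lowest payment in her menu in Case II. In both cases:
\begin{itemize}
\item her utility under truth-telling is at least $o_i$;
\item every payment in her menu is at least $-o_i$, so an unacceptable bundle in it gives her at most $o_i$, and any outcome in it gives her at most $o_i+2$.
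\end{itemize}

For a row $s$, let $k$ be the column in row $s$ of the {\em other} agent's card. An {\em $s$-offer} to an agent is an outcome $(A,t)$ in her menu such that $A\cap M_{12}$ is her half for $(s,k)$ and $A$ contains a listed half on each of her other cards. Her {\em level} at $s$, for a given bonus, is her highest utility from an $s$-offer if she lists $(s,k)$ with that bonus. It is $-\infty$ if there is no $s$-offer.

Write $Z(s,\sigma)$ for agent 2's level with bonus $\sigma$. The function $Z$ and the number $o_2$ depend only on $(\omega,\xi)$. If there is an $s$-offer, $Z(s,\sigma)$ is the unique zero of the strictly increasing function $\Phi_s-\sigma$, where
$$\Phi_s(u)=\min_{s\text{-offers }(A,t)}\Big[u+t-w_2-\sum_{j\ne1,2}\lambda_j(A,u)\Big].$$
The function $\Phi_s$ is increasing and $2$-Lipschitz.

For agent 1, let $U(s)$ be the maximum over $s$-offers of $w_1-t+\sum_{j\ne1,2}\lambda_j$, with every bonus replaced by its grade; it is $-\infty$ if there is no $s$-offer. Select a maximizer by a fixed rule that uses the grades but not the bonuses. Call $s$ {\em regular} if there is no $s$-offer or the selected one uses no tilted bonus. Regularity, $U$ and $o_1$ depend only on $(\omega,\zeta)$. As bonuses never exceed grades,
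\begin{equation}\label{e:reg}
\text{if $s$ is regular, agent 1's level at $s$ with bonus $x$ is }U(s)+x.
\end{equation}
Agent 1's menu does not depend on which of her own bonuses are tilted. Therefore, conditionally on $\zeta$, any given row is irregular with probability at most $n\rho^{19}\le\rho^{18}$.

Let $I$ be the set of rows in which the two cards have the same column. If both agents are served, their bundles contain disjoint listed halves. So they split $M_{12}$ exactly according to some row of $I$, and each receives an offer for that row. With DSIC this gives the following property.
\begin{quote}
{\sc Agreement.} If both agents are served, some row of $I$ maximizes the levels of both over $I$, and each level there is at least the outside level. Both are served whenever each has some row of $I$ at which her level exceeds her outside level.
\end{quote}

Finally, let $a(s)$ be the indicator that $Z(s,\sigma_s)>o_2$. Let $b(s)$ be the indicator that $\sigma_s\in Y^\circ$, $s$ is regular, and $U(s)>o_1$. The rest of the proof has five steps.

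\step{Step 1.} {\em Both agents are served with probability at most $\E[a(s^*)b(s^*)]+O(\rho)$.}

Outside an event of probability at most $H/K+\rho^4+\rho^{18}$, we have $I=\{s^*\}$, $\sigma_{s^*}\in Y^\circ$, and $s^*$ is regular. If both agents are then served, Agreement and (\ref{e:reg}) give $Z(s^*,\sigma_{s^*})\ge o_2$ and $U(s^*)+\alpha\ge o_1$. An agent's base value affects neither her menu nor her outside level. With everything else fixed, $Z(s^*,\sigma_{s^*})=o_2$ holds for at most one value of $w_2$. Similarly, $U(s^*)\le o_1\le U(s^*)+\alpha$ holds for at most one value of $w_1$. Each of these events has probability at most $\rho$.

\step{Step 2.} {\em An auxiliary experiment.}

Independently of $\omega$, draw a uniform set $S$ of $r$ rows and a uniform column $k_s$ for each $s\in S$. Draw two cards $\xi,\tilde\xi$ of agent 1 and a card $\zeta$ of agent 2, all with these columns on $S$. Their other entries are drawn independently, as in a random card. A tilde marks quantities computed from $\tilde\xi$. Put
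$$G=\{s\in S:a(s)=\tilde a(s)=b(s)=1\}.$$
We claim that
\begin{equation}\label{e:G}
\big(\E[a(s^*)b(s^*)]\big)^2\le\E|G|/r+3\rho,
\end{equation}
where the left side refers to the original distribution.

Let $s$ be uniform in $S$. Let $f,f'$ be the conditional expectations of $a(s),b(s)$ given $(\omega,s,k_s,\sigma_s)$. Let $F,F'$ be their conditional expectations when $S$ and all its columns are also given. Conditional independence of the cards yields
$$\E[a(s^*)b(s^*)]=\E[ff'],\qquad \E|G|/r=\E[F^2F'].$$
Fix $(\omega,s,k_s,\sigma_s)$, and let $\varphi$ be the conditional expectation of $a(s)$ given the other $H-1$ columns of $\xi$. Write its orthogonal decomposition \citep{ES81} as $\varphi=\sum_J\varphi_J$, where $\varphi_J$ depends only on the columns in the set of rows $J$ and has mean zero in each of them. Then $F-f=\sum_{\emptyset\ne J\subseteq S\setminus\{s\}}\varphi_J$. A non-empty $J$ lies in $S\setminus\{s\}$ with probability at most $r/H=\rho^2$, so $\E(F-f)^2\le\rho^2$. The same holds for $F'-f'$. Hence
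$$\E[F^2F']\ge\E[f^2f']-3\rho\ge(\E[ff'])^2-3\rho,$$
which is (\ref{e:G}). It remains to prove that $\E|G|=O(\rho r)$.

\step{Step 3.} {\em Any two rows of $S$ can be isolated.}

The {\em band} of row $s$ is $\lceil(U(s)-o_1)/\mu\rceil$ if $U(s)>o_1$, and $0$ otherwise. It is at most $2Q^3$. The {\em record} of $\zeta$ at $s$ consists of its bonus, its band, and whether $s$ is regular. There are at most $2Q^{11}\cdot3Q^3\cdot2\le Q^{15}$ records.

Let $\mathcal I$ be the event that for all distinct $s,s'\in S$ there is a card $\zeta'$ of agent 2 such that:
\begin{itemize}
\item $\zeta'$ has the same columns and records as $\zeta$ at $s$ and $s'$;
\item in every other row, its column differs from those of $\xi$ and $\tilde\xi$.
\end{itemize}
We claim that $\Pr(\mathcal I)\ge1-\rho$.

Given $\omega$, the rows $s,s'$ and their columns, call a pair of records {\em rare} if a random card with these two columns has those records with probability at most $2H/K$. The records of $\zeta$ at $s,s'$ are rare with probability at most $Q^{30}\cdot2H/K$. Summing over pairs in $S$ gives at most $2r^2Q^{30}H/K\le\rho$. A random card with these two columns shares a column with $\xi$ or $\tilde\xi$ in some other row with probability at most $2H/K$. So if the records are not rare, the required $\zeta'$ exists.

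We write $U'$ for the function $U$ computed from $\zeta'$. At the profiles given by $(\omega,\xi,\zeta')$ and $(\omega,\tilde\xi,\zeta')$ we have $I=\{s,s'\}$, and agent 2's levels are still given by $Z$ and $\tilde Z$.

\step{Step 4.} {\em Agent 2's levels hardly respond to agent 1's card.}

Take $\Delta$ from Lemma \ref{l:sep} for $o_2$ and $\tilde o_2$, and put
$$E=\{s\in G:|Z(s,\sigma_s)-\tilde Z(s,\sigma_s)-\Delta|>g\}.$$
We claim that
\begin{equation}\label{e:E}
\E\big[|E|\,\mathbf 1_{\mathcal I}\big]\le\rho^6r.
\end{equation}
Let $E_+$ be the set of $s\in G$ for which some $\psi\in\Psi$ satisfies $\psi(Z(s,\sigma_s))\ge g/4$ and $\psi(\tilde Z(s,\sigma_s))\le-g/4$. Define $E_-$ by exchanging $\xi$ and $\tilde\xi$. Lemma \ref{l:sep} gives $E\subseteq E_+\cup E_-$. The exchange preserves the distribution and the event $\mathcal I$, so it is enough to bound $E_+$.

Fix $y\in Y^\circ$. Sort all rows $s\in S$ with $Z(s,y)>o_2$ and $\tilde Z(s,y)>\tilde o_2$ into {\em cells} according to
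$$\Big(\big\lceil(Z(s,y)-o_2)/\tau\big\rceil,\ \ x_s,\ \ \big\lceil(\tilde Z(s,y)-\tilde o_2)/\tau\big\rceil,\ \ \tilde x_s\Big).$$
The first and third coordinates each take at most $B=2Q^{14}$ values. The cells do not depend on the bonuses of $\zeta$. A cell is {\em rich} if, for every $\psi\in\Psi$, it contains a regular row whose bonus in $\zeta$ is $y+\theta\psi$. A rich cell is {\em top} if no rich cell with the same first three coordinates has a larger fourth coordinate.

{\em On $\mathcal I$, a row $s\in E_+$ with $\sigma_s=y$ cannot lie in a rich cell that is not top.} Suppose it does. Take $\psi$ as in the definition of $E_+$, and let $\sigma=y+\theta\psi$. There is a regular row $s'$ with $\sigma_{s'}=\sigma$ and
$$|Z(s',y)-Z(s,y)|<\tau,\quad|\tilde Z(s',y)-\tilde Z(s,y)|<\tau,\quad x_{s'}=x_s,\quad\tilde x_{s'}>\tilde x_s.$$
We have $\Phi_{s'}(Z(s',y))=y$. So at $u=Z(s,y)$,
$$\Phi_{s'}(u)\le y+2\tau<y+\theta g/4\le\sigma(u).$$
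Hence $Z(s',\sigma)>Z(s,y)$. In the same way, $\tilde Z(s',\sigma)<\tilde Z(s,y)$.

Take the card $\zeta'$ of Step 3 for $s,s'$. Since $s\in G$, both agents exceed their outside levels at row $s$, whether agent 1 holds $\xi$ or $\tilde\xi$. Against $\xi$, agent 2 strictly prefers $s'$. Agreement and (\ref{e:reg}) then give $U'(s')\ge U'(s)$. Against $\tilde\xi$, she strictly prefers $s$, which gives $U'(s)+\tilde x_s\ge U'(s')+\tilde x_{s'}$. This contradicts $\tilde x_{s'}>\tilde x_s$.

We now count the rows in the remaining cells. If a cell $\Gamma$ is not rich, then for some $\sigma=y+\theta\psi$ one of the following holds.
\begin{enumerate}
\item[(i)] Fewer than $q|\Gamma|/2$ of its rows have bonus $\sigma$. Given the cells, this has probability at most $4/(q|\Gamma|)$ by Chebyshev's inequality. The expected number of rows in such cells is thus at most $4|\Psi|B^2L^2/q\le16\rho^{11}r$.
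\item[(ii)] At least $q|\Gamma|/2$ of its rows have bonus $\sigma$ and are irregular. The expected number of irregular rows in $S$ with bonus $\sigma$ is at most $\rho^{18}qr$. The expected number of rows in such cells is thus at most $2|\Psi|\rho^{18}r\le2\rho^{11}r$.
\end{enumerate}

For top cells, group the rows of $S$ with $Z(s,y)>o_2$ by the first two coordinates. There are at most $BL$ groups, and they do not depend on the bonuses $\tilde x_s$. By (\ref{e:bins}), in a group of $k$ rows the most frequent value of $\tilde x_s$ occurs at most $k/L+\sqrt k$ times in expectation. Each group contains at most $B$ top cells, and $\tilde x_s$ is constant on each. By Cauchy--Schwarz, the expected number of rows in top cells is at most
$$B\big(r/L+\sqrt{BLr}\big)\le3\rho^{11}r.$$
Summing over fewer than $Q^4$ values of $y$, and over $E_+$ and $E_-$, gives at most $42\rho^7r\le\rho^6r$. This proves (\ref{e:E}).

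\step{Step 5.} {\em Unresponsive levels cannot coordinate the agents.}

Let $T=\{s\in S:\tilde a(s)=b(s)=1\}$, so that $G\subseteq T$. For $s\in T$ put $\nu(s)=\tilde Z(s,\sigma_s)-\tilde o_2\in(0,2]$. Split $T$ by band into at most $2Q^3$ classes, and order each class by increasing $\nu$, breaking ties by row number. All of this is independent of the bonuses $x_s$.

Let $\ell=\rho^4r$. Call $s$ {\em high} if $x_s>\alpha-\mu$, which has probability $\rho$. By Chebyshev's inequality, except with probability $8Q^3/(\rho\ell)\le\rho$, every class of size at least $\ell$ has at least $\rho\ell/2$ high rows among its first $\ell$. By (\ref{e:E}) and Markov's inequality, the event that $\mathcal I$ holds and $|E|\ge\rho\ell/2$ has probability at most $2\rho$. So with probability at least $1-4\rho$:
\begin{quote}
$\mathcal I$ holds, $|E|<\rho\ell/2$, and each class of size at least $\ell$ has a high row $s'\notin E$ among its first $\ell$ rows.
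\end{quote}
Assume this, and fix such an $s'$ in each of these classes. We claim that no row $s\in G\setminus E$ in the class of $s'$ satisfies both $x_s\le\alpha-2\mu$ and $\nu(s)>\nu(s')+2g$.

Suppose $s$ does, and consider the profile with cards $\xi$ and $\zeta'$, where $\zeta'$ isolates $s,s'$. If $a(s')=0$, then $Z(s',\sigma_{s'})\le o_2<Z(s,\sigma_s)$. If $a(s')=1$, then both rows lie in $G\setminus E$, and
$$Z(s,\sigma_s)\ge\tilde Z(s,\sigma_s)+\Delta-g>\tilde Z(s',\sigma_{s'})+\Delta+g\ge Z(s',\sigma_{s'}).$$
Either way, agent 2 strictly prefers $s$. The two rows are regular and in the same positive band, so
$$U'(s')+x_{s'}>U'(s)+\alpha-2\mu\ge U'(s)+x_s.$$
Thus agent 1 strictly prefers $s'$. Both exceed their outside levels at $s$, so this contradicts Agreement.

It follows that every row $s\in G$ is of one of four kinds.
\begin{enumerate}
\item It is among the first $\ell$ rows of its class. There are at most $2\rho r$ such rows.
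\item It lies in $E$. There are at most $\rho r$ such rows.
\item It has $x_s>\alpha-2\mu$. The expected number of such rows in $S$ is $2\rho r$.
\item It has $\nu(s)\in[\nu(s'),\nu(s')+2g]$, where $s'$ is the chosen row of its class.
\end{enumerate}
Each interval in the last item lies in one of the intervals $[2gk,2gk+4g)$, $0\le k\le1/g$. Fix $\omega$, $S$ and $\tilde\xi$. When finite, $\tilde Z(s,y)$ increases in $y$ at rate at least $1/2$, and the points of $Y$ are $4g$ apart. So the event that $\sigma_s\in Y^\circ$ and $\tilde Z(s,\sigma_s)-\tilde o_2$ lies in a given one of these intervals has probability at most $2\rho^4$, independently across rows. By (\ref{e:bins}), the fullest interval contains at most $3\rho^4r$ rows in expectation. Multiplying by the number of classes, the last kind contributes at most $6\rho r$.

Adding $4\rho r$ for the excluded event, we obtain $\E|G|\le15\rho r$. By (\ref{e:G}) and Step 1, both agents are served with probability at most $\sqrt{18\rho}+O(\rho)$. \hfill$\blacksquare$

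\subsection{Proof of Theorem \ref{t:pos}}

\step{Step 1.} {\em Random menus.}

Let $\mathcal P$ be the set of the $n^m$ allocations that assign every object. One of them attains $W^*$. Draw independent exponential variables $\eta_A$ of mean one for $A\in\mathcal P$. Their maximum $\eta^*$ has $\E\eta^*\le1+m\log n$. Independently, draw $\gamma$ uniformly from $[0,1)$, and form the grid $\{\varepsilon^{(k+\gamma)/2}:k\in\mathbb Z\}$.

Let $b_i=v_i(M)$. Let $\pi_i$ be $\max_{j\ne i}b_j$ rounded down to the grid, with $0$ rounded to $0$. Put
$$S_{-i}(A)=\sum_{j\ne i}(v_j(A_j)-\pi_i)^++\pi_i\eta_A.$$
Agent $i$'s menu consists of $(\emptyset,0)$ and the outcomes
$$\Big(A_i,\ \pi_i+\max_{A'\in\mathcal P}S_{-i}(A')-S_{-i}(A)\Big),\qquad A\in\mathcal P.$$
It does not depend on her report, and all its payments are at least $\pi_i$, apart from $(\emptyset,0)$. Her {\em choice} is a best outcome in this menu under her reported preference. Ties are broken in favour of $(\emptyset,0)$, and then by a fixed order on $\mathcal P$. The choices are {\em compatible} if the bundles are disjoint.

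\step{Step 2.} {\em The choices are usually compatible and almost efficient.}

Relabel the agents so that $b_1\ge b_2\ge\dots\ge b_n$. If $b_1=0$, everyone chooses $(\emptyset,0)$ and $W^*=0$. Assume $b_1>0$. Let $\pi>\sqrt\varepsilon\,b_1$ be $b_1$ rounded down to the grid, and let $\kappa=2\varepsilon b_1$. All surpluses are at most $b_1$. So by Fact \ref{f:1}, an outcome with positive surplus is strictly preferred to any outcome whose surplus is smaller by more than $\kappa$. Condition on the grid.

{\em Case (a): $b_2\ge\pi$.} Then $\pi_i=\pi$ for all $i$. Let $A^*$ maximize
$$S(A)=\sum_j(v_j(A_j)-\pi)^++\pi\eta_A.$$
For each $A$, given the other scores, the exponential law gives
$$\Pr\big(S(A)>\max_{A'\ne A}S(A')+\kappa\big)\ge e^{-\kappa/\pi}\Pr\big(S(A)>\max_{A'\ne A}S(A')\big).$$
Summing over $A$, the score of $A^*$ exceeds all others by more than $\kappa$ with probability at least $1-2\sqrt\varepsilon$. Suppose it does.

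Agent $i$'s surplus from the outcome indexed by $A$ is at most $S(A)-\max S_{-i}$, with equality if $v_i(A_i)\ge\pi$. If $v_i(A_i^*)>\pi$, then $S(A^*)>S_{-i}(A)$ for every $A$. So her surplus from $A^*$ is positive and exceeds that from any other $A$ by more than $\kappa$, and she chooses $A_i^*$. If $v_i(A_i^*)\le\pi$, then $S(A^*)=S_{-i}(A^*)$. So no surplus is positive, and she chooses $(\emptyset,0)$. The choices are therefore compatible, and their welfare is at least
$$S(A^*)-\pi\eta_{A^*}\ge W^*-\pi(n+\eta^*).$$

{\em Case (b): $b_2<\pi$.} Each $j\ne1$ has $\pi_j=\pi>b_j$ and chooses $(\emptyset,0)$. So the choices are compatible. Since $\pi_1\le b_2<\pi$, agent 1's price for $M$ is at most $\pi(n+\eta^*)$. The value of her choice is thus at least $b_1-\pi(n+\eta^*)-\kappa$. As $W^*\le b_1+n\pi$, this is at least $(1-2\varepsilon)W^*-\pi(2n+\eta^*)$.

Let $W$ be the welfare of the choices if they are compatible, and $0$ otherwise. Put $\beta=2\sqrt\varepsilon$ and $D=2n+1+m\log n$. In both cases, the choices are incompatible with probability at most $\beta$, and
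$$\E[W\mid\gamma]\ge\max\{0,\ (1-\beta)W^*-\pi D\}.$$
Now $\pi=b_1e^{-t}\le W^*e^{-t}$, where $t$ is uniform on $[0,\frac12\log(1/\varepsilon))$. Hence
\begin{equation}\label{e:W}
\E W\ge\big(1-\beta-\E\min\{1,De^{-t}\}\big)W^*\ge\Big(1-\beta-\frac{2(1+\log D)}{\log(1/\varepsilon)}\Big)W^*.
\end{equation}

\step{Step 3.} {\em The mechanism.}

At a reported profile, write the joint law of the choices as $P_{\rm c}+P_{\rm x}$, its restrictions to compatible and incompatible choices. The mass of $P_{\rm x}$ is at most $\beta$. Let $P_{\rm x}^i$ be the image of $P_{\rm x}$ under the map that keeps agent $i$'s choice and gives $(\emptyset,0)$ to everyone else. The measure
$$\frac1{1+n\beta}\Big(P_{\rm c}+\sum_{i\in N}P_{\rm x}^i\Big)$$
is supported on feasible outcome profiles and has mass at most one. The mechanism draws from it, and with the remaining probability gives $(\emptyset,0)$ to everyone.

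At every profile, agent $i$'s marginal lottery is the law of her choice with weight $1/(1+n\beta)$, and $(\emptyset,0)$ with the remaining weight. A misreport changes neither these weights nor her random menu. From each realized menu, it selects an outcome that is no better for her. So the mechanism is ordinally DSIC. It satisfies IR and no subsidy because each menu contains $(\emptyset,0)$ and has non-negative payments.

Its expected welfare is at least $\E W/(1+n\beta)$. By (\ref{e:W}) it guarantees
$$1-(2n+2)\sqrt\varepsilon-\frac{2(1+\log D)}{\log(1/\varepsilon)}.$$
If $\varepsilon\le n^{-4}$, then $n\sqrt\varepsilon\le\varepsilon^{1/4}\le4/\log(1/\varepsilon)$, and the stated bound follows. Otherwise the stated bound is trivial for $C'\ge4$. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{p:up} and Corollary \ref{c:tight}}

Sell $M$ to an agent with the highest $v_i(M)$, at the second highest such value. Each agent faces a take-it-or-leave-it price set by the others, so this is DSIC and IR, with no subsidy. Its welfare is $b=\max_iv_i(M)\ge W^*/n$.

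For the second mechanism, run this auction with probability $1/2$. Otherwise, put each agent in $N_1$ or $N_2$ by a fair coin. The agents in $N_1$ get $(\emptyset,0)$. Let $\pi$ be their optimal welfare divided by $8m$. The agents in $N_2$, in a fixed order, buy a most preferred bundle of the unsold objects at the price $\pi$ per object. This is universally DSIC and IR, with no subsidy.

If $b\ge W^*/(32\sqrt m)$, the first branch gives the bound. Otherwise, fix an optimal allocation $A^*$. The sum $\sum_{i\in N_1}v_i(A_i^*)$ has mean $W^*/2$ and variance at most $(W^*)^2/128$. So with probability at least $7/8$, each of $N_1$ and $N_2$ holds at least $W^*/4$ of the optimal welfare. In that event $W^*/(32m)\le\pi\le W^*/(8m)$.

The agents in $N_2$ with $v_i(A_i^*)>\pi|A_i^*|$ then hold at least $W^*/8$, so there are at least $4\sqrt m$ of them. Each either buys an object or finds an object of $A_i^*$ already sold. Thus at least $2\sqrt m$ objects are sold. By IR, welfare is at least revenue, which is at least $W^*/(16\sqrt m)$. Multiplying by $7/16$ proves the proposition, and with it the lower bound in the corollary.

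For the upper bound, let $n'$ be the smaller of $n$ and $\lfloor\sqrt{m/(C\log(m/\varepsilon))}\rfloor$. The bound is trivial if $n'<2$. Otherwise, fix the reports of $n-n'$ agents at a quasilinear dichotomous preference with value $1/n$, and apply Theorem \ref{t:imp} to the other $n'$ agents. At some profile $W^*\ge n'$, while the expected welfare is at most $2+\varepsilon$. \hfill$\blacksquare$

\begin{thebibliography}{99}\small
\bibitem[Baisa(2017)]{B17} Baisa, B. (2017). Auction design without quasilinear preferences. {\em Theoretical Economics} 12.
\bibitem[Baisa(2020)]{B20} Baisa, B. (2020). Efficient multiunit auctions for normal goods. {\em Theoretical Economics} 15.
\bibitem[Bikhchandani et al.(2006)]{BCLMNS06} Bikhchandani, S., S. Chatterji, R. Lavi, A. Mu'alem, N. Nisan and A. Sen (2006). Weak monotonicity characterizes deterministic dominant-strategy implementation. {\em Econometrica} 74.
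\bibitem[Christodoulou et al.(2023)]{CKK23} Christodoulou, G., E. Koutsoupias and A. Kov\'acs (2023). A proof of the Nisan--Ronen conjecture. {\em STOC}.
\bibitem[Clarke(1971)]{C71} Clarke, E. (1971). Multipart pricing of public goods. {\em Public Choice} 11.
\bibitem[Demange and Gale(1985)]{DG85} Demange, G. and D. Gale (1985). The strategy structure of two-sided matching markets. {\em Econometrica} 53.
\bibitem[Dobzinski, Lavi and Nisan(2012)]{DLN12} Dobzinski, S., R. Lavi and N. Nisan (2012). Multi-unit auctions with budget limits. {\em Games and Economic Behavior} 74.
\bibitem[Dobzinski, Nisan and Schapira(2012)]{DNS12} Dobzinski, S., N. Nisan and M. Schapira (2012). Truthful randomized mechanisms for combinatorial auctions. {\em Journal of Computer and System Sciences} 78.
\bibitem[Dobzinski and Paes Leme(2014)]{DP14} Dobzinski, S. and R. Paes Leme (2014). Efficiency guarantees in auctions with budgets. {\em ICALP}; arXiv:1304.7048.
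\bibitem[Efron and Stein(1981)]{ES81} Efron, B. and C. Stein (1981). The jackknife estimate of variance. {\em Annals of Statistics} 9.
\bibitem[Fadaei and Bichler(2016)]{FB17} Fadaei, S. and M. Bichler (2016). Truthfulness with value-maximizing bidders. arXiv:1607.03821.
\bibitem[Gibbard(1977)]{Gib77} Gibbard, A. (1977). Manipulation of schemes that mix voting with chance. {\em Econometrica} 45.
\bibitem[Goldberg and Hartline(2003)]{GH03} Goldberg, A. and J. Hartline (2003). Competitiveness via consensus. {\em SODA}.
\bibitem[Groves(1973)]{G73} Groves, T. (1973). Incentives in teams. {\em Econometrica} 41.
\bibitem[Huang and Kannan(2012)]{HK12} Huang, Z. and S. Kannan (2012). The exponential mechanism for social welfare: private, truthful, and nearly optimal. {\em FOCS}.
\bibitem[Kazumura(2022)]{K22} Kazumura, T. (2022). Efficiency, strategy-proofness, and essentially quasi-linear preferences. Kyoto University Discussion Paper E-21-008, revised version.
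\bibitem[Kazumura et al.(2026)]{KMS26} Kazumura, T., D. Mishra and S. Serizawa (2026). Equity in auction design with unit-demand agents and non-quasilinear preferences. arXiv:2602.16211.
\bibitem[Kazumura and Serizawa(2016)]{KS16} Kazumura, T. and S. Serizawa (2016). Efficiency and strategy-proofness in object assignment problems with multi-demand preferences. {\em Social Choice and Welfare} 47.
\bibitem[Lavi and Swamy(2011)]{LS11} Lavi, R. and C. Swamy (2011). Truthful and near-optimal mechanism design via linear programming. {\em Journal of the ACM} 58.
\bibitem[Ma et al.(2018)]{MMP18} Ma, H., R. Meir and D. Parkes (2018). Social choice with non quasi-linear utilities. {\em EC}.
\bibitem[Malik and Mishra(2020)]{MM20} Malik, K. and D. Mishra (2020). Pareto efficient combinatorial auctions: dichotomous preferences without quasilinearity. arXiv:2009.12114.
\bibitem[Morimoto and Serizawa(2015)]{MS15} Morimoto, S. and S. Serizawa (2015). Strategy-proofness and efficiency with non-quasi-linear preferences: a characterization of minimum price Walrasian rule. {\em Theoretical Economics} 10.
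\bibitem[Nisan(2002)]{N02} Nisan, N. (2002). The communication complexity of approximate set packing and covering. {\em ICALP}.
\bibitem[Qiu(2026)]{Q26} Qiu, F. V. (2026). The hardness of dominant strategy mechanism design, revisited. arXiv:2610.06773.
\bibitem[Saitoh and Serizawa(2008)]{SS08} Saitoh, H. and S. Serizawa (2008). Vickrey allocation rule with income effect. {\em Economic Theory} 35.
\bibitem[Shinozaki and Serizawa(2025)]{SS25} Shinozaki, H. and S. Serizawa (2025). Constrained efficiency and strategy-proofness in package assignment problems with money. ISER Discussion Paper 1292.
\bibitem[Vickrey(1961)]{V61} Vickrey, W. (1961). Counterspeculation, auctions, and competitive sealed tenders. {\em Journal of Finance} 16.
\end{thebibliography}

\end{document}
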